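\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\mFDR}{\mathrm{mFDR}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sketch}{\noindent{\bf Proof sketch.} }

\begin{document}

\title{The price of a shared calibration sample\\ in online false discovery rate control}
\author{Claude}
\date{Autonomous unpublished manuscript}
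\maketitle

\begin{abstract}
Conformal $p$-values computed from one calibration sample are dependent, and this dependence does not fade along a data stream. Whether the online multiple testing procedures LORD++ and SAFFRON keep their false discovery rate (FDR) guarantee on such $p$-values has been an open question. We show that they do not, and we determine the exact loss. At nominal level $\alpha$ and for any calibration size $n$, the FDR of LORD++ is at most $(\pi^2/6)\alpha$; the same holds for SAFFRON up to a factor $1+O(1/n)$. As $n\to\infty$, the worst-case FDR of both procedures, over streams and spending sequences, converges to an explicit limit lying within $\alpha e^{1-1/\alpha}$ of $(\pi^2/6)\alpha$. Their worst-case marginal FDR equals $1$. We then characterize the rank corrections that make LORD++ valid, and give a closed-form family that restores finite-sample FDR control for both procedures at a cost of optimal order.
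\end{abstract}

\section{Introduction}\label{sec:intro}

Conformal inference turns any scoring algorithm into a valid test, by ranking a new score among reference scores that are known to be nominal. In monitoring applications this ``calibration sample'' is collected once and then serves for every point of a long stream. All the resulting $p$-values inherit the same calibration error. The standard online multiple testing procedures, on the other hand, were designed for independent $p$-values. This paper determines what becomes of their guarantees.

\subsection{Motivating task}

In \emph{online novelty detection}, we hold the scores $S_1,\dots,S_n$ of $n$ nominal points, computed with a fixed, previously trained score function. Test scores $S_{n+1},S_{n+2},\dots$ then arrive one at a time. Each one is either nominal (null) or a novelty, and must be flagged or passed on arrival. With $N=n+1$, the rank of the $t$-th test score is
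\begin{equation}\label{eq:rank}
r_t=1+\sum_{j=1}^n\ind{S_j\ge S_{n+t}}\in\{1,\dots,N\},
\end{equation}
and its conformal $p$-value is $r_t/N$ \citep{vovk2005}. The same $p$-values arise when many Monte Carlo tests share one simulated null sample.

Offline, the procedure of \citet{bh1995} (BH) controls the false discovery rate (FDR) on these $p$-values with no correction \citep{bates2023,mary2022}. Its usual online counterparts are LORD++ \citep{ramdas2017} and SAFFRON \citep{ramdas2018}. They are applied to conformal $p$-values, but their validity proofs do not cover this case, as pointed out by \citet[Appendix F.2]{bao2024}. We address the following problem.
\begin{quote}
Do LORD++ and SAFFRON control the FDR when the $p$-values share a calibration sample? If not, how large can the FDR be, and how should the $p$-values be corrected?
\end{quote}

\subsection{Contributions and overview of the paper}

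Section~\ref{sec:main} gives an upper bound for all monotone rules of LORD or SAFFRON type (Theorem~\ref{th:upper}). The calibration sample enters this bound through a single random variable, whose limiting law we compute. For LORD++ the result reads
\[
\FDR\le\frac{\pi^2}{6}\,\alpha ,
\]
whatever the calibration size, the length of the stream and the behavior of the novelties.

Section~\ref{sec:algos} shows that this loss really occurs. For both algorithms we identify the limit of the worst-case FDR as $n\to\infty$, at every level $\alpha$ (Theorem~\ref{th:exact}). A nominal level of $5\%$ gives a worst case of $8.2\%$. The marginal FDR, which both algorithms control under independence, can be arbitrarily close to $1$. The worst case uses a spending sequence that depends on $n$. For a fixed sequence we give a finer bound, under which the excess FDR of LORD++ vanishes as $n$ grows (Proposition~\ref{prop:fixed}).

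Section~\ref{sec:corr} gives a necessary and sufficient condition for a correction of the ranks to make LORD++ valid. It also gives explicit corrections that work for both algorithms. Their relative cost at ranks above $K$ is of order $K^{-1/2}$, and this order cannot be improved (Corollary~\ref{cor:corr}).

\subsection{Relation to previous work}

Online FDR control goes back to \citet{foster2008} and \citet{javanmard2018}. The FDR guarantees of LORD++ and SAFFRON assume that each null $p$-value is independent of the others. \citet{zrnic2021} treat local dependence for the marginal FDR. \citet{fisher2024} obtains FDR control under positive dependence together with a conditional super-uniformity assumption, and shows that for well-powered sequences this assumption forces the dependence to be local. A shared calibration sample creates dependence at all lags, so these results do not apply.

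There are three known ways around the difficulty. The first is to change the procedure. LOND is valid under positive regression dependence \citep{zrnic2021}, which conformal $p$-values satisfy \citep{bates2023}, and procedures based on $e$-values tolerate arbitrary dependence \citep{xu2024,xu2026}. The second is to change the model, by assuming that labels are revealed after each decision \citep{lu2025}. The third, recommended by \citet{bao2024}, is to use the calibration-conditional $p$-values of \citet{bates2023}. These give FDR control conditionally on the calibration sample with probability $1-\delta$, and hence an overall FDR of at most $\alpha+\delta$. To our knowledge, for LORD++ and SAFFRON on uncorrected conformal $p$-values, neither a constant-factor FDR bound nor a counterexample was available.

Our proofs borrow three ingredients. The conditional law of conformal ranks is taken from \citet{bates2023} and \citet{gazin2024}. The treatment of one null hypothesis at a time through monotonicity adapts the arguments of \citet{javanmard2018} and \citet{ramdas2017,ramdas2018}. Proposition~\ref{prop:law} is a classical first-passage computation for the Poisson process \citep[see][]{pyke1959}.

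\section{Main results}\label{sec:main}

\subsection{Setting}

Let $T$ be the length of the stream and $\cH_0\subset\{1,\dots,T\}$ the set of null indices. We assume:
\begin{equation}\label{as:ind}\tag{Indep}
\parbox{0.82\textwidth}{The calibration scores and the null test scores are i.i.d.\ with a continuous c.d.f.\ $F$. The null test scores are independent of the vector formed by the calibration scores and the non-null scores.}
\end{equation}
The non-null scores may depend on each other, and on the calibration sample, in any way.

To cover plain and corrected $p$-values together, fix a positive nondecreasing sequence $\beta=(\beta_k)_{k\ge1}$ with $\beta_k/k\to\theta\in[1,\infty)$, and set
\begin{equation}\label{eq:p}
p_t=\beta_{r_t}/N .
\end{equation}
Plain conformal $p$-values correspond to $\beta_k=k$.

An online rule chooses levels $\alpha_t=f_t(p_1,\dots,p_{t-1})\ge0$ and rejects hypothesis $t$ when $p_t\le\alpha_t$. Let $R$ be the number of rejections up to time $T$, and $V$ the number of those that lie in $\cH_0$. The error criteria are
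\[
\FDP=\frac{V}{R\vee1},\qquad \FDR=\E[\FDP],\qquad \mFDR=\frac{\E[V]}{\E[R\vee1]} .
\]
Given $\alpha\in(0,1)$ and $\lambda\in[0,1)$, we consider rules that satisfy the following two conditions for all positive inputs:
\begin{gather}
\text{each $f_t$ is nonincreasing in each of its arguments;}\label{as:mon}\tag{Mon}\\
\sum_{t=1}^T\alpha_t\ind{p_t>\lambda}\le(1-\lambda)\,\alpha\,(R\vee1),\quad\text{and $\alpha_t\le\lambda$ for all $t$ if $\lambda>0$.}\label{as:bud}\tag{Budget}
\end{gather}
LORD++ is an example with $\lambda=0$, and SAFFRON is an example with $\lambda>0$ (Lemma~\ref{lem:algos}).

\subsection{Key properties}

Let $\cG$ be the $\sigma$-field generated by the calibration scores and the non-null scores. Let $U_{(1)}\le\dots\le U_{(n)}$ be the order statistics of the i.i.d.\ uniform variables $1-F(S_j)$, $j\le n$, and put $U_{(0)}=0$ and $U_{(N)}=1$. For $a\ge0$ define
\[
\ell(a)=\#\{k\le N:\beta_k\le aN\},
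\]
so that $p_t\le a$ if and only if $r_t\le\ell(a)$.

\begin{lemma}[\citealp{bates2023}; \citealp{gazin2024}]\label{lem:cond}
Assume \eqref{as:ind}. Given $\cG$, the null ranks are i.i.d., with $\P(r_t\le k\mid\cG)=U_{(k)}$ for $0\le k\le N$.
\end{lemma}

Indeed, for $1\le k\le n$, the event $\{r_t\le k\}$ means that $S_{n+t}$ exceeds the $k$-th largest calibration score.

Write $\Gamma_k$ for the $k$-th arrival time of a Poisson process of unit rate, with $\Gamma_0=0$. Recall that $(U_{(k)})_{k\le N}$ has the law of $(\Gamma_k/\Gamma_N)_{k\le N}$, and that the latter vector is independent of $\Gamma_N$. The small ranks are therefore governed by
\begin{equation}\label{eq:Z}
Z=\sup_{k\ge1}\frac{\Gamma_k}{\beta_k},\qquad \kappa(\beta)=\E[Z].
\end{equation}
For $x>1$, let $z(x)$ be the unique solution in $(0,1)$ of $z=e^{-x(1-z)}$.

\begin{proposition}\label{prop:law}
Let $\beta_k=k+c$ with $c\ge0$. Then $Z>1$ almost surely, $\P(Z>x)=z(x)^{1+c}$ for $x>1$, and
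\begin{equation}\label{eq:kappa}
\kappa(\beta)=\kappa_c:=(1+c)\sum_{j\ge1}\frac1{(j+c)^2}.
\end{equation}
In particular, $\kappa_0=\pi^2/6$. Moreover, $\kappa_c\le1+1/(1+c)$ and $z(x)\le e^{1-x}$.
\end{proposition}

\sketch The event $\{Z>x\}$ is a first-passage event for a process with no upward jumps. An exponential martingale gives its probability exactly. See Appendix~\ref{app:law}.

\subsection{Consequences}

Let $L=\ell(\lambda)$. Let $\bar L=N$ if $\lambda=0$, and $\bar L=L$ if $\lambda>0$. Define
\begin{equation}\label{eq:M}
M_n=\frac{1-\lambda}{1-U_{(L)}}\;\max_{1\le k\le\bar L}\frac{N\,U_{(k)}}{\beta_k},
\end{equation}
where an empty maximum is $0$, and $M_n=\infty$ if $L=N$. For $\lambda=0$, this is the largest ratio of the true size of a test, given the calibration sample, to its nominal size.

\begin{theorem}\label{th:upper}
Assume \eqref{as:ind}, and let the rule satisfy \eqref{as:mon} and \eqref{as:bud}. Then
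\begin{equation}\label{eq:condbound}
\E[\FDP\mid\cG]\le\min(1,\alpha M_n).
\end{equation}
Consequently, for all $n$ and $T$,
\begin{equation}\label{eq:upper}
\FDR\le\kappa(\beta)\,\alpha\quad\text{if }\lambda=0,
\qquad\quad
\FDR\le\frac{(1-\lambda)N}{N-L-1}\,\kappa(\beta)\,\alpha\quad\text{if }\lambda>0\text{ and }L\le N-2 .
\end{equation}
\end{theorem}

\sketch Given $\cG$, the null $p$-values are independent, and monotonicity allows us to treat each of them separately from $R$. The Poisson representation then gives the mean of $M_n$. See Appendix~\ref{app:upper}.

\medskip
For plain conformal $p$-values and fixed $\lambda>0$, the two bounds in \eqref{eq:upper} are $(\pi^2/6)\alpha$ and $(1+O(1/n))(\pi^2/6)\alpha$.

\begin{remark}
The proof uses Lemma~\ref{lem:cond} only through conditional independence and the inequality $\P(r_t\le k\mid\cG)\le U_{(k)}$. The theorem therefore also holds for independent null scores that are stochastically smaller than the calibration scores.
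\end{remark}

Offline, the guarantee of BH only requires the calibration and null scores to be exchangeable given the non-null scores \citep{mary2022,marandon2024}. Theorem~\ref{th:upper} does not extend to that setting, with any constant.

\begin{proposition}\label{prop:exch}
Let $B\ge1$ be an integer and $\alpha=4^{-B}$. There is a model with deterministic non-null scores and exchangeable calibration and null scores, and a rule satisfying \eqref{as:mon} and \eqref{as:bud} with $\lambda=0$ and $\beta_k=k$, such that $\FDR\ge B\alpha/11$.
\end{proposition}

\sketch If the pooled nominal scores take fixed values, the rank of a novelty reveals whether some null test score is large. This can be exploited at $B$ different scales. See Appendix~\ref{app:exch}.

\section{Application to LORD++ and SAFFRON}\label{sec:algos}

\subsection{Setting}

Both algorithms take an initial wealth $w_0\in(0,\alpha)$ and a \emph{spending sequence} $\gamma$, that is, a positive nonincreasing sequence $(\gamma_j)_{j\ge1}$ with sum $1$. A rejection at time $s$ earns the wealth $w_s=\alpha-w_0$ if it is the first rejection, and $w_s=\alpha$ otherwise. Let $\cR_{t-1}$ be the set of rejection times before $t$, and put
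\begin{equation}\label{eq:algo}
\tilde\alpha_t=(1-\lambda)\sum_{s\in\{0\}\cup\cR_{t-1}}w_s\,\gamma_{D_{s,t}},
\qquad D_{s,t}=1+\#\{j:s<j<t,\ p_j>\lambda\}.
\end{equation}
LORD++ takes $\lambda=0$, so that $D_{s,t}=t-s$, and uses $\alpha_t=\tilde\alpha_t$. SAFFRON takes $\lambda>0$ and uses $\alpha_t=\min(\lambda,\tilde\alpha_t)$. The next fact is known \citep{ramdas2017,ramdas2018}; we check it in Appendix~\ref{app:algos}.

\begin{lemma}\label{lem:algos}
LORD++ and SAFFRON satisfy \eqref{as:mon} and \eqref{as:bud}.
\end{lemma}

\subsection{Worst-case error rates}

Fix $\alpha$, $\lambda$, $w_0$ and $\beta$. Let $\FDR^*_n$ be the supremum of the FDR of the corresponding algorithm over all $T$, $\cH_0$, spending sequences, and score distributions satisfying \eqref{as:ind}, with $n$ calibration points. Define $\mFDR^*_n$ in the same way. Put
\[
\omega=\frac{1-\lambda}{1-\lambda/\theta},
\]
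which equals $1$ when $\lambda=0$ or $\theta=1$.

\begin{theorem}\label{th:exact}
For LORD++ and for SAFFRON,
\begin{equation}\label{eq:exact}
\lim_{n\to\infty}\FDR^*_n=\E\big[\min(1,\alpha\,\omega Z)\big].
\end{equation}
The limit is unchanged if the supremum also runs over all rules satisfying \eqref{as:mon} and \eqref{as:bud}. In addition, $\mFDR^*_n=1$ for all sufficiently large $n$.
\end{theorem}

\sketch The upper bound follows from \eqref{eq:condbound}. For the lower bound, we use a stream made of phases that become much longer, and whose signal becomes weaker. In a phase with parameter $q$, a rejection is false with probability at least $q$. The wealth earned in that phase keeps the algorithm rejecting whenever $q$ is below $\alpha M_n$, up to a small error. The last such phase outweighs all earlier ones, and later phases have a larger $q$. So the FDP ends up at least as large as about $\min(1,\alpha M_n)$. See Appendix~\ref{app:exact}.

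\medskip
Combining Theorem~\ref{th:exact} with Proposition~\ref{prop:law} answers the first two questions of the introduction.

\begin{corollary}\label{cor:plain}
With plain conformal $p$-values, the worst-case FDR of LORD++ and of SAFFRON converges as $n\to\infty$ to
\[
\varphi(\alpha)=\alpha+\alpha\int_1^{1/\alpha}z(x)\,dx>\alpha,
\qquad\text{and}\qquad
0\le\frac{\pi^2}{6}\,\alpha-\varphi(\alpha)\le\alpha\,e^{1-1/\alpha}.
\]
\end{corollary}

\begin{proof}
Here $\omega=1$ and $\E[\min(1,\alpha Z)]=\alpha\int_0^{1/\alpha}\P(Z>x)\,dx$. The gap to $\alpha\E[Z]$ is $\alpha\int_{1/\alpha}^\infty z(x)\,dx$, and $z(x)\le e^{1-x}$.
\end{proof}

For example, $\varphi(0.05)\approx0.082$ and $\varphi(0.1)\approx0.164$. Both algorithms thus fail to control the FDR at every nominal level, and the constant $\pi^2/6$ cannot be lowered.

\subsection{Fixed spending sequences}

The streams behind Theorem~\ref{th:exact} make the algorithm spend its wealth at levels of order $1/N$, where the relative calibration error does not shrink with $n$. The next result shows that the loss comes only from such levels.

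\begin{proposition}\label{prop:fixed}
Assume \eqref{as:ind}, and run LORD++ on plain conformal $p$-values. Let $w=\min(w_0,\alpha-w_0)$ and $k_j=\max(1,\lfloor Nw\gamma_j\rfloor)$. Then, for all $T$,
\[
\FDR\le\alpha\Big(1+2\sum_{j\ge1}\frac{\gamma_j}{\sqrt{k_j}}\Big).
\]
For fixed $\gamma$ and $w_0$, the right-hand side tends to $\alpha$ as $n\to\infty$.
\end{proposition}

\sketch Wealth spent $j$ steps after it was earned is spent at a rank of at least $k_j$. Doob's inequality controls the calibration error over all those ranks. See Appendix~\ref{app:fixed}.

\section{Application to rank corrections}\label{sec:corr}

We now choose $\beta$ so that the nominal level is respected. Call $\beta$ \emph{valid} for an algorithm if running it on the $p$-values \eqref{eq:p} gives $\FDR\le\alpha$ for all $n$, $T$, $\alpha$, $w_0$ and $\gamma$, and all models satisfying \eqref{as:ind}.

\begin{corollary}\label{cor:corr}
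The following statements hold.
\begin{itemize}
\item[(i)] The sequence $\beta$ is valid for LORD++ if and only if $\kappa(\beta)\le1$.
\item[(ii)] With $\kappa_c$ as in \eqref{eq:kappa}, the corrected $p$-values
\begin{equation}\label{eq:corr}
p_t=\kappa_c\,\frac{r_t+c}{n+1}
\end{equation}
are valid for LORD++ when $c\ge0$, and for SAFFRON (with any $\lambda$) when $c\ge1$.
\item[(iii)] Let $K\ge1$ be an integer. The choice $c=\sqrt K$ in \eqref{eq:corr} gives $\beta_k/k\le1+3/\sqrt K$ for all $k\ge K$. Conversely, every $\beta$ that is valid for LORD++ satisfies
\[
\max\Big(\frac{\beta_K}{K},\frac{\beta_{2K}}{2K}\Big)\ge1+\frac1{4\sqrt K}.
\]
\end{itemize}
\end{corollary}

The proof is in Appendix~\ref{app:corr}. By (i), the factor $\kappa_c$ in \eqref{eq:corr} is the smallest one that makes LORD++ valid for a given $c$. Some values, rounded up, are
\[
\kappa_0\approx1.645,\qquad\kappa_1\approx1.290,\qquad\kappa_4\approx1.107,\qquad\kappa_9\approx1.052 .
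\]
Take $c=c_n$ with $c_n\to\infty$ and $c_n/n\to0$. Then the FDR is controlled for every $n$, while the corrected $p$-values approach the plain ones uniformly.

\section{Conclusion}

Reusing a calibration sample costs nothing for BH, but it costs a factor $\pi^2/6$ in the worst case for LORD++ and SAFFRON. The loss is measured by one functional of the calibration sample. This functional gives a finite-sample bound, the exact limit of the worst-case FDR, and a criterion for valid corrections of LORD++. We have not determined the exact worst case for a given finite $n$, nor for a given spending sequence; Theorem~\ref{th:upper} and Proposition~\ref{prop:fixed} give upper bounds in those cases.

\appendix

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:law}}\label{app:law}

Fix $x>1$ and write $z=z(x)$. Let $\Pi$ be the counting process of $(\Gamma_k)_{k\ge1}$, and set
\[
Q(s)=s-\Pi(xs),\qquad \tau=\inf\{s\ge0:Q(s)\ge1+c\}.
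\]
We first check that $\{Z>x\}=\{\tau<\infty\}$. If $\Gamma_k>x(k+c)$, then $\Pi(x(k+c))\le k-1$, and so $Q(k+c)\ge1+c$. Conversely, suppose that $\tau<\infty$. Since $Q$ is right-continuous and has no upward jumps, $Q(\tau)=1+c$. Thus $\tau=k+c$ with $k=\Pi(x\tau)+1$, and $\Gamma_k>x\tau=x(k+c)$.

Next, $\E[z^{\Pi(xs)}]=e^{-xs(1-z)}=z^s$, so $z^{-Q(s)}$ is a martingale. Up to time $\tau$ it is bounded by $z^{-(1+c)}$. It tends to $0$ almost surely, because $Q(s)\to-\infty$. Optional stopping gives $\P(\tau<\infty)=z^{1+c}$.

The inverse of $x\mapsto z(x)$ is $\xi(z)=-\log z/(1-z)$, a decreasing bijection from $(0,1)$ onto $(1,\infty)$. Letting $x\downarrow1$ shows that $Z>1$ almost surely. Furthermore,
\[
\E[Z]=(1+c)\int_0^1z^c\,\xi(z)\,dz=(1+c)\sum_{j\ge0}\int_0^1z^{c+j}(-\log z)\,dz=(1+c)\sum_{j\ge1}\frac1{(j+c)^2}.
\]
Comparison with an integral bounds the last sum by $(1+c)^{-2}+(1+c)^{-1}$, which gives the bound on $\kappa_c$. Finally, $-z\log z\le1-z$ implies $xz\le1$, so $z=e^{xz-x}\le e^{1-x}$. \qed

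\subsection{Proof of Theorem~\ref{th:upper}}\label{app:upper}

We may assume $L<N$, since otherwise \eqref{eq:condbound} is trivial. Fix $t\in\cH_0$, and let $\cF_t$ be generated by $\cG$ and by the null scores other than $S_{n+t}$. The level $\alpha_t$ is $\cF_t$-measurable. By Lemma~\ref{lem:cond}, $\P(p_t\le a\mid\cF_t)=U_{(\ell(a))}$ for $a\ge0$.

By \eqref{as:mon}, every rejection indicator is nonincreasing in $p_t$. Given $\cF_t$, the variable $h=1/(R\vee1)$ is therefore a nondecreasing function of $p_t$. Two nondecreasing functions of one real random variable have nonnegative covariance, so
\begin{align}
\E\big[\ind{p_t\le\alpha_t}\,h\mid\cF_t\big]&\le U_{(\ell(\alpha_t))}\,\E[h\mid\cF_t],\label{eq:cheb1}\\
\E\big[\ind{p_t>\lambda}\,h\mid\cF_t\big]&\ge(1-U_{(L)})\,\E[h\mid\cF_t].\label{eq:cheb2}
\end{align}
By \eqref{as:bud}, $\ell(\alpha_t)\le\bar L$. If $\ell(\alpha_t)\ge1$, then $\beta_{\ell(\alpha_t)}\le N\alpha_t$. Hence, in all cases,
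\[
U_{(\ell(\alpha_t))}\le\alpha_t\max_{1\le k\le\bar L}\frac{NU_{(k)}}{\beta_k}.
\]
Together with \eqref{eq:cheb1} and \eqref{eq:cheb2}, this gives
\[
\E\big[\ind{p_t\le\alpha_t}\,h\mid\cF_t\big]\le M_n\,\E\Big[\frac{\alpha_t\ind{p_t>\lambda}}{(1-\lambda)(R\vee1)}\,\Big|\,\cF_t\Big].
\]
Take expectations given $\cG$, sum over $t\in\cH_0$, and apply \eqref{as:bud}. We obtain $\E[\FDP\mid\cG]\le\alpha M_n$. As $\FDP\le1$, \eqref{eq:condbound} follows.

In the representation $U_{(k)}=\Gamma_k/\Gamma_N$, we have
\begin{equation}\label{eq:MGamma}
M_n=\frac{(1-\lambda)N}{\Gamma_N-\Gamma_L}\,\max_{1\le k\le\bar L}\frac{\Gamma_k}{\beta_k}.
\end{equation}
If $\lambda=0$, then $L=0$ and $M_n$ is independent of $\Gamma_N$, whose mean is $N$. Thus
\[
\E[M_n]=\E[M_n\Gamma_N/N]=\E\Big[\max_{k\le N}\Gamma_k/\beta_k\Big]\le\kappa(\beta).
\]
If $\lambda>0$, the two factors in \eqref{eq:MGamma} are independent, and $\E[(\Gamma_N-\Gamma_L)^{-1}]=1/(N-L-1)$ when $L\le N-2$. This proves \eqref{eq:upper}. \qed

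\subsection{Proof of Proposition~\ref{prop:exch}}\label{app:exch}

Take $N=B\,2^{3B+1}$. For $1\le b\le B$, let $k_b=2^b$, $s_b=2^{B-b}$ and $m_b=B\,4^{B-b}$, and put $k_0=0$.

The stream starts with $B$ groups of novelties. Group $b$ has $s_b$ members, each with score $-k_b-1/2$. These are followed by $B$ blocks of nulls, where block $b$ has $m_b$ members. Let $m=\sum_bm_b\le N/(6\cdot2^B)$ and $P=n+m$, so that $N\le P\le13N/12$. The calibration and null scores form a uniformly random permutation of $-1,\dots,-P$.

The rule tests group $b$ at level $k_b/N$. It tests block $b$ at level $k_b/N$ if all of group $b$ was rejected, and at level $0$ otherwise. It satisfies \eqref{as:mon}. We have
\[
\sum_b\frac{s_bk_b}{N}=\frac\alpha2,\qquad\frac{m_bk_b}{N}=\frac{\alpha s_b}2 .
\]
Hence $\sum_t\alpha_t\le\alpha/2+\alpha R/2$, which gives \eqref{as:bud}.

Group $b$ is rejected exactly when one of the $k_b$ largest pooled scores is a null test score. For $t$ in block $b$, let $E_t$ be the following event: the score of $t$ has position in $(k_{b-1},k_b]$ among the pooled scores in decreasing order, and no other null test score is among the $k_B$ largest. These events are disjoint, and a union bound gives
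\[
\P(E_t)\ge\frac{k_b}{2P}\Big(1-\frac{k_Bm}{P}\Big)\ge\frac{5k_b}{13N}.
\]
On $E_t$, the rejected groups are those with index at least $b$, and they contain $2s_b-1$ novelties in total. Hypothesis $t$ is rejected too, so $\FDP\ge1/(2s_b)$. Therefore
\[
\FDR\ge\sum_{b=1}^Bm_b\cdot\frac{5k_b}{13N}\cdot\frac1{2s_b}=\frac{5B\alpha}{52}\ge\frac{B\alpha}{11}.
\]
\qed

\subsection{Proof of Lemma~\ref{lem:algos}}\label{app:algos}

Lower some of the $p$-values, and suppose by induction that no level before time $t$ has decreased. Then every earlier rejection is kept, and its reward $w_s$ does not decrease. No lag $D_{s,t}$ increases. Since $\gamma$ is nonincreasing, $\alpha_t$ does not decrease. This proves \eqref{as:mon}.

For a fixed $s$, the lags $D_{s,t}$ at the times $t>s$ with $p_t>\lambda$ are distinct. Hence
\[
\sum_{t\le T}\alpha_t\ind{p_t>\lambda}\le(1-\lambda)\sum_{s\in\{0\}\cup\cR_T}w_s\le(1-\lambda)\,\alpha\,(R\vee1),
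\]
which proves \eqref{as:bud}. \qed

\subsection{Proof of Theorem~\ref{th:exact}}\label{app:exact}

\paragraph{Upper bound.}
As $n\to\infty$, we have $L/N\to\lambda/\theta<1$ and $\bar L\to\infty$. By \eqref{eq:MGamma} and the strong law of large numbers, $M_n\to\omega Z$ almost surely in the Poisson representation. By \eqref{eq:condbound} and bounded convergence, the supremum of the FDR over all rules satisfying \eqref{as:mon} and \eqref{as:bud} has limit superior at most $\E[\min(1,\alpha\omega Z)]$. It remains to prove the matching lower bound for the algorithms \eqref{eq:algo}.

\paragraph{Step 1: the construction.}
Fix $\eps\in(0,1/2)$ and integers $I,K\ge1$. Put $\rho=\eps/I$ and $q_i=i/I$ for $1\le i\le I$. Define $\pi_i\in[0,\eps]$ by $\pi_i/(1-\pi_i)=\rho(1/q_i-1)$, so that
\begin{equation}\label{eq:pi}
(1-\pi_i)+\frac{\pi_i}{\rho}=\frac{1-\pi_i}{q_i}.
\end{equation}
Fix $n\ge K$ large enough that $L<N$ and
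\begin{equation}\label{eq:nlarge}
\frac{\beta_1}{N}\le(1-\lambda)\,\frac\eps2\,\min(w_0,\alpha-w_0),\qquad\text{and}\qquad\frac{\beta_K}{N}\le\lambda\ \text{ if }\lambda>0 .
\end{equation}
For an integer $W\ge2$, which will tend to infinity first, use the spending sequence
\[
\gamma_j=\frac{1-\eps}{W}\,\ind{j\le W}+\eps\,2^{-j}.
\]
Let $F$ be the uniform c.d.f.\ on $[0,1]$, and write the test scores as $1-Y_t$. Almost surely, $r_t\le k$ if and only if $Y_t<U_{(k)}$, for $1\le k\le N$. The stream has $I+1$ phases.
\begin{itemize}
\item Phase $0$ consists of $W^2$ novelties with $Y_t=0$.
\item Phase $i\in\{1,\dots,I\}$ consists of $W^{i+2}$ independent tests. With probability $1-\pi_i$ a test is null, and $Y_t$ is uniform on $[0,1]$. Otherwise it is a novelty, and $Y_t$ is uniform on $[0,\rho]$.
\end{itemize}
The stream is independent of the calibration sample. The set $\cH_0$ is random here, but \eqref{as:ind} holds conditionally on it. So $\FDR_n^*$ is at least the expected FDP in this model.

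Every test of phase $0$ is rejected. Indeed, these tests have $p_t=\beta_1/N$, and $\gamma_1\ge\eps/2$. By \eqref{eq:nlarge}, the level is at least $\beta_1/N$ at time $1$, and also immediately after each rejection.

Now condition on the calibration sample, and set
\[
\nu=1-U_{(L)},\qquad M_{n,K}=\frac{1-\lambda}{\nu}\max_{1\le k\le K}\frac{NU_{(k)}}{\beta_k}.
\]
Let $k$ attain this maximum, and put $u=U_{(k)}>0$. In Steps 2 and 3, we suppose that the calibration sample and the index $i\in\{1,\dots,I\}$ satisfy
\begin{equation}\label{eq:good}
U_{(K)}\le\rho\qquad\text{and}\qquad q_i\le(1-\eps)^5\,\alpha\,M_{n,K}.
\end{equation}
In those steps, probabilities are conditional on the calibration sample, and limits are taken as $W\to\infty$.

\paragraph{Step 2: the algorithm keeps rejecting through phase $i$.}
Call a test \emph{strong} if $Y_t<u$. All tests of phase $0$ are strong. Since $u\le\rho$, \eqref{eq:pi} shows that a test of phase $j\in\{1,\dots,i\}$ is strong with probability
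\[
\frac{(1-\pi_j)\,u}{q_j}\ \ge\ \mu:=\frac{(1-\eps)\,u}{q_i}.
\]
Also, every test has $p_t>\lambda$ with probability at most $\nu$, because $Y_t$ is stochastically at most uniform on $[0,1]$.

Let $m=\lfloor(1-\eps)W/\nu\rfloor$. Take $W$ large enough that $(1-\eps)^2W/\nu\le m\le W^2$. Let $\Omega$ be the event that every block of $m$ consecutive tests within phases $0,\dots,i$ contains
\begin{itemize}
\item at most $W-1$ tests with $p_t>\lambda$, and
\item at least $(1-\eps)\mu m+1$ strong tests.
\end{itemize}
The $Y_t$ are independent. By Hoeffding's inequality, a given block fails with probability exponentially small in $W$. The number of blocks is polynomial in $W$, so $\P(\Omega)\to1$.

We claim that, on $\Omega$, every strong test in phases $0,\dots,i$ is rejected. This holds in phase $0$. Let $t$ lie in one of the phases $1,\dots,i$, and assume the claim for all earlier tests. The $m$ tests preceding $t$ then include at least $(1-\eps)\mu m$ rejection times $s$ with reward $w_s=\alpha$. Each of them has $D_{s,t}\le W$, and hence $\gamma_{D_{s,t}}\ge(1-\eps)/W$. Therefore
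\[
\tilde\alpha_t\ \ge\ (1-\lambda)\,\alpha\,\frac{1-\eps}{W}\,(1-\eps)\mu m
\ \ge\ (1-\eps)^5\,\frac{(1-\lambda)\,\alpha\,u}{\nu\,q_i}
\ =\ \frac{(1-\eps)^5\alpha M_{n,K}}{q_i}\cdot\frac{\beta_k}{N}
\ \ge\ \frac{\beta_k}{N}.
\]
By \eqref{eq:nlarge}, the cap used by SAFFRON does not bring the level below $\beta_k/N$. A strong test has $p_t\le\beta_k/N$, so it is rejected. This proves the claim.

Let $R'$ be the number of rejections in phases $i,\dots,I$. On $\Omega$, for $W$ large,
\begin{equation}\label{eq:many}
R'\ge(1-\eps)\mu m\,\big\lfloor W^{i+2}/m\big\rfloor\ge\frac{\mu}{4}\,W^{i+2}.
\end{equation}
The phases before $i$ contain at most $2W^{i+1}$ tests in total. Hence $R'/R\to1$ in probability.

\paragraph{Step 3: the proportion of false rejections.}
Let $t$ belong to a phase $j\ge i$, and condition on the past. Test $t$ is rejected if and only if $Y_t<v$, where $v=U_{(\ell(\alpha_t))}$. It is null and rejected with probability $(1-\pi_j)v$. It is non-null and rejected with probability at most $\pi_jv/\rho$. By \eqref{eq:pi}, given that it is rejected, it is null with probability at least $q_j\ge q_i$.

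Let $V'$ be the number of false rejections in phases $i,\dots,I$. At each rejection, apply Hoeffding's lemma to the indicator that the rejected hypothesis is null. Iterating over $t$ gives, for every $\eta>0$,
\[
\E\Big[\exp\Big(\eta\,(q_iR'-V')-\frac{\eta^2R'}{8}\Big)\Big]\le1 .
\]
Take $\eta=1/W$. By Markov's inequality, with probability at least $1-1/W$,
\[
V'\ge q_iR'-\frac{R'}{8W}-W\log W .
\]
Combined with \eqref{eq:many} and $R'/R\to1$, this shows that $\P(\FDP\ge q_i-\delta)\to1$ for every $\delta>0$.

\paragraph{Step 4: conclusion for the FDR.}
Apply Steps 2 and 3 with the largest $i$ satisfying \eqref{eq:good}, when there is one. Averaging over the calibration sample and using Fatou's lemma, we get
\[
\FDR_n^*\ \ge\ \E\Big[\ind{U_{(K)}\le\rho}\,\min\big(1,(1-\eps)^5\alpha M_{n,K}\big)\Big]-\frac1I .
\]
Let $n\to\infty$ in the Poisson representation. Then $U_{(K)}\to0$ and $M_{n,K}\to\omega\max_{k\le K}\Gamma_k/\beta_k$ almost surely. Hence
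\[
\liminf_{n\to\infty}\FDR_n^*\ \ge\ \E\Big[\min\Big(1,(1-\eps)^5\alpha\,\omega\max_{k\le K}\frac{\Gamma_k}{\beta_k}\Big)\Big]-\frac1I .
\]
Letting $K\to\infty$, $I\to\infty$ and $\eps\to0$ proves \eqref{eq:exact}.

\paragraph{Step 5: the marginal FDR.}
Take $I=K=1$. Then $q_1=1$ and $\pi_1=0$, so $\cH_0$ is deterministic: the stream consists of $W^2$ novelties followed by $W^3$ nulls. Since $M_{n,1}\to\omega\Gamma_1/\beta_1$ and $\Gamma_1$ is unbounded, \eqref{eq:good} has positive probability for all large $n$. Fix such an $n$. By \eqref{eq:many} and Fatou's lemma, $\liminf_{W\to\infty}\E[R]/W^3>0$. We also have $R\ge1$ and $R-V\le W^2$. Thus $\mFDR\to1$ as $W\to\infty$. \qed

\subsection{Proof of Proposition~\ref{prop:fixed}}\label{app:fixed}

Let $X_l=NU_{(l)}/l$ and $X_k^*=\max_{k\le l\le N}X_l$. Summing \eqref{eq:cheb1} over the nulls gives
\[
\FDR\le\E\Big[\frac1{R\vee1}\sum_{t\le T}U_{(\ell(\alpha_t))}\Big].
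\]
If $\ell(\alpha_t)=0$, the $t$-th term vanishes. Otherwise, every $s\in\{0\}\cup\cR_{t-1}$ satisfies $\alpha_t\ge w\gamma_{t-s}$, so $\ell(\alpha_t)\ge k_{t-s}$. It follows that
\[
U_{(\ell(\alpha_t))}\le\alpha_t\,X_{\ell(\alpha_t)}\le\sum_{s\in\{0\}\cup\cR_{t-1}}w_s\,\gamma_{t-s}\,X^*_{k_{t-s}} .
\]
Sum over $t$ and use $\sum_sw_s\le\alpha(R\vee1)$ to obtain $\FDR\le\alpha\sum_j\gamma_j\,\E[X^*_{k_j}]$.

The variable $X_l$ is the average of the first $l$ of the $N$ exchangeable variables $N(U_{(i)}-U_{(i-1)})$. Hence $(X_l)_{l\le N}$ is a reversed martingale with mean $1$, and
\[
\mathrm{Var}(X_k)=\frac{N-k}{k(N+1)}\le\frac1k .
\]
Doob's $L^2$ inequality gives $\E[X_k^*]\le1+2/\sqrt k$, which proves the bound. For each $j$, $k_j\to\infty$ as $n\to\infty$, so the last statement follows by dominated convergence. \qed

\subsection{Proof of Corollary~\ref{cor:corr}}\label{app:corr}

\paragraph{Proof of (i).}
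If $\kappa(\beta)\le1$, apply \eqref{eq:upper}. If $\kappa(\beta)>1$, monotone convergence gives $\E[\min(1/\alpha,Z)]>1$ for small $\alpha$. By Theorem~\ref{th:exact}, $\FDR_n^*>\alpha$ for such $\alpha$ and large $n$.

\paragraph{Proof of (ii).}
By Proposition~\ref{prop:law}, the sequence $\beta_k=\kappa_c(k+c)$ has $\kappa(\beta)=1$. This settles the case of LORD++. Consider SAFFRON with $c\ge1$. If $L=0$, nothing is rejected. Otherwise $L+1\le\beta_L\le\lambda N$. This implies $L\le N-2$ and $N-L-1\ge(1-\lambda)N$, so \eqref{eq:upper} gives $\FDR\le\alpha$.

\paragraph{Proof of (iii).}
For $c=\sqrt K$ and $k\ge K$, Proposition~\ref{prop:law} gives
\[
\beta_k/k\le(1+1/\sqrt K)^2\le1+3/\sqrt K .
\]
For the converse, let $d=\max(\beta_K/K,\beta_{2K}/(2K))$. By (i), $1\ge\E[Z]\ge d^{-1}\E[\max(\Gamma_K/K,\Gamma_{2K}/(2K))]$. The ratio $A=\Gamma_K/\Gamma_{2K}$ has the $\mathrm{Beta}(K,K)$ law and is independent of $\Gamma_{2K}$. Direct integration gives $\E|2A-1|=4^{-K}\binom{2K}{K}\ge1/(2\sqrt K)$. Therefore
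\[
d\ \ge\ \E\Big[\frac{\Gamma_{2K}}{2K}\,\max(2A,1)\Big]=1+\frac12\,\E|2A-1|\ \ge\ 1+\frac1{4\sqrt K}.
\]
\qed

\end{document}
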